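# An elementary proof of the trace identities for the topological vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryan, Kool and Young proved four identities for sums of topological vertices, using the Bloch–Okounkov theorem and a trace computation in fermionic Fock space. We give a short proof that uses neither. A linear relation between interlacing partitions is checked by summing geometric series. It telescopes to a $q$-difference equation, whose solution is the Durfee square series. This shows directly that the hardest identity is the product of two of the easy ones.

## 1. Introduction

Identify a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with the diagram $\{(i,j)\in\mathbb Z_{\ge0}^2: i<\lambda_{j+1}\}$. Write $\lambda'$ for its conjugate, $|\lambda|=\sum\lambda_i$, $\|\lambda\|^2=\sum\lambda_i^2$, and $\square=(1)$.

Three partitions $\lambda,\mu,\nu$ determine three *legs* in $\mathbb Z_{\ge0}^3$: the sets of points $(i,j,k)$ with $(j,k)\in\lambda$, with $(k,i)\in\mu$, and with $(i,j)\in\nu$. The *topological vertex* is
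$$
\mathsf V_{\lambda\mu\nu}=\sum_\pi p^{|\pi|},\qquad |\pi|=\sum_{b\in\pi}\bigl(1-\#\{\text{legs containing }b\}\bigr).
$$
Here $\pi$ runs over the order ideals of $\mathbb Z_{\ge0}^3$ that consist of the legs and finitely many other boxes. The vertex is cyclically symmetric in its indices. Put
$$
M(p,t)=\prod_{m\ge1}(1-p^mt)^{-m},\qquad M(p)=M(p,1),\qquad (a)_n=\prod_{i=0}^{n-1}(1-aq^i).
$$

**Theorem** (Bryan–Kool–Young [BKY]). *In $\mathbb Q((p))[[q]]$, with sums over all partitions,*
$$
\sum_\lambda q^{|\lambda|}p^{\|\lambda'\|^2}\mathsf V_{\lambda'\lambda\varnothing}=M(p)\prod_{d\ge1}\frac{M(p,q^d)}{1-q^d},\tag{1}
$$
$$
\sum_\lambda q^{|\lambda|}\frac{\mathsf V_{\lambda\square\varnothing}}{\mathsf V_{\lambda\varnothing\varnothing}}=\frac1{1-p}\prod_{d\ge1}\frac{1-q^d}{(1-pq^d)(1-p^{-1}q^d)},\tag{2}
$$
$$
\sum_\lambda q^{|\lambda|}\,p\,\frac{\mathsf V_{\square\square\lambda}}{\mathsf V_{\varnothing\varnothing\lambda}}=\frac1{(q)_\infty}\Bigl\{1+\frac p{(1-p)^2}+\sum_{d\ge1}\sum_{k\mid d}k(p^k+p^{-k})q^d\Bigr\},\tag{3}
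$$
$$
\sum_\lambda q^{|\lambda|}p^{\|\lambda\|^2}\mathsf V_{\lambda\lambda'\varnothing}\frac{\mathsf V_{\lambda\square\varnothing}}{\mathsf V_{\lambda\varnothing\varnothing}}=\frac{M(p)}{1-p}\prod_{d\ge1}\frac{M(p,q^d)}{(1-pq^d)(1-p^{-1}q^d)}.\tag{4}
$$

### Previous proofs

The proof in [BKY] starts from the Schur function formula for the vertex, due to Okounkov, Reshetikhin and Vafa [ORV]. It obtains (1) by quoting [Mac, I.5, Ex. 28]. It obtains (2) and (3) by quoting the one- and two-point formulas of Bloch and Okounkov [BO], and taking a singular limit of the latter.

The main difficulty is (4). Its left side is written as a trace on the infinite wedge space. The diagonal operator in this trace is replaced by a product of two fermionic fields, and two vertex operators are each moved around the trace infinitely often. A constant term is then extracted with the Jacobi triple product.

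Zagier [Z] gave a short proof of the Bloch–Okounkov theorem. It concerns the weight $q^{|\lambda|}$ alone, so it does not cover (4). Koshida [K] generalized one of the identities to Macdonald functions, and gave constant term formulas for observables of periodic Macdonald processes. Specializing those formulas is the only other route to (4) that I know. It requires the free field realization of the Macdonald operators and a trace formula for vertex operators, and it again ends with the constant term of a theta function.

### What is new

The new part is the proof of (4) in Sections 4 and 5. It consists of a local four-point relation, its telescoping, and the resulting $q$-difference equation. It yields (1) along the way and shows that
$$
\text{left side of (4)}=(\text{left side of (1)})\cdot(\text{left side of (2)}).
$$
Identities (2) and (3) are proved directly in Section 3, by counting arguments whose ingredients are known and are credited there.

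No fermions, Heisenberg algebra, Macdonald operators, determinants or theta functions occur. Neither the Bloch–Okounkov theorem nor any Cauchy identity is assumed. Beyond the basic combinatorics of diagrams, we use three textbook facts:

- the symmetry of skew Schur polynomials, defined as sums over tableaux [Mac, I.5];
- the $q$-binomial theorem $\sum_{n\ge0}\frac{(a)_n}{(q)_n}p^n=\frac{(ap)_\infty}{(p)_\infty}$ [A, Ch. 2];
- the count of partitions by Durfee square, $\sum_\lambda q^{|\lambda|}=\frac1{(q)_\infty}=\sum_{n\ge0}\frac{q^{n^2}}{(q)_n^2}$ [A, Ch. 2].

Like [BKY], we begin with the formula of [ORV]. For completeness, the Appendix derives the three cases we need from the definition of the vertex.

## 2. Notation and reformulation

Let $S(\lambda)=\{\lambda_i-i:i\ge1\}$. Walking along the boundary of the diagram shows that the complement of $S(\lambda)$ in $\mathbb Z$ is $\{j-1-\lambda'_j:j\ge1\}$; see [Mac, I.(1.7)]. Define
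$$
e_\lambda=\sum_{h\notin S(\lambda)}p^h=\sum_{j\ge1}p^{j-1-\lambda'_j}=\frac{p^{-n}}{1-p}-\sum_{i=1}^np^{\lambda_i-i}.\tag{5}
$$
The last expression is valid whenever $\lambda$ has at most $n$ parts.

Write $p^{-\nu-\rho}$ for the list $(p^{i-1/2-\nu_i})_{i\ge1}$, so that $p^{-\rho}=(p^{1/2},p^{3/2},\dots)$. In our conventions, [ORV, (3.20)–(3.21)] reads
$$
\mathsf V_{\lambda\mu\nu}=M(p)\,p^{-\frac12(\|\lambda\|^2+\|\mu'\|^2+\|\nu\|^2)}s_{\nu'}(p^{-\rho})\sum_\eta s_{\lambda'/\eta}(p^{-\nu-\rho})\,s_{\mu/\eta}(p^{-\nu'-\rho}).
$$
Since $s_\square$ is the sum of its variables, this gives
$$
p^{\|\lambda'\|^2}\mathsf V_{\lambda'\lambda\varnothing}=M(p)\sum_\eta s_{\lambda/\eta}(p^{-\rho})^2,\qquad
\frac{\mathsf V_{\square\varnothing\lambda}}{\mathsf V_{\varnothing\varnothing\lambda}}=e_{\lambda'},\qquad
\frac{\mathsf V_{\square\square\lambda}}{\mathsf V_{\varnothing\varnothing\lambda}}=p^{-1}+e_\lambda e_{\lambda'}.\tag{6}
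$$
By cyclic symmetry, the middle ratio is the one appearing in (2) and (4).

## 3. Identities (2) and (3)

**Proof of (2).** The number of parts of $\lambda$ greater than $n$ is $\lambda'_{n+1}$. So by (5), (6) and conjugation of $\lambda$, the left side of (2) is
$$
\sum_\lambda q^{|\lambda|}e_\lambda
=\sum_{n\ge0}\frac{p^n}{(q)_n\,(q^{n+1}/p)_\infty}
=\frac1{(q/p)_\infty}\sum_{n\ge0}\frac{(q/p)_n}{(q)_n}\,p^n
=\frac{(q)_\infty}{(q/p)_\infty\,(p)_\infty}.\qquad\blacksquare
$$

This is essentially Bloch and Okounkov's own computation of their one-point function.

**Proof of (3).** By (5), $p\,e_{\lambda'}=\sum_{a\in S(\lambda)}p^{-a}$. Hence
$$
p\,e_\lambda e_{\lambda'}=\sum_{k\ne0}b_k(\lambda)p^k,\qquad b_k(\lambda)=\#\{a\in S(\lambda):a+k\notin S(\lambda)\}.
$$
Put $B_k=\sum_\lambda q^{|\lambda|}b_k(\lambda)$, and let $k>0$.

Read in increasing order, each residue class mod $k$ starts inside $S(\lambda)$ and ends outside it. It therefore leaves $S(\lambda)$ once more often than it enters. Thus $b_k(\lambda)-b_{-k}(\lambda)=k$, and so $B_k-B_{-k}=k/(q)_\infty$.

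Replacing $a\in S(\lambda)$ by $a+k\notin S(\lambda)$ gives the set $S(\mu)$ of a partition with $|\mu|=|\lambda|+k$. The reverse moves are exactly those counted by $b_{-k}(\mu)$. Thus $B_{-k}=q^kB_k$.

Solving these two equations, we find that $(q)_\infty$ times the left side of (3) is
$$
1+\sum_{k\ge1}k\,\frac{p^k+q^kp^{-k}}{1-q^k}=1+\frac p{(1-p)^2}+\sum_{k,m\ge1}k(p^k+p^{-k})q^{km}.\qquad\blacksquare
$$

The series $B_{-k}$ counts hooks of length $k$, and its value is known [Be, BM]. The link between hook lengths and the two-point function appears in [CMZ].

## 4. A four-point relation

Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Define matrices indexed by partitions:
$$
U(x)_{\lambda\mu}=\begin{cases}x^{|\lambda|-|\mu|}&\text{if }\mu\prec\lambda,\\0&\text{otherwise,}\end{cases}\qquad D(x)=U(x)^{\mathsf T},\qquad E=\operatorname{diag}(e_\lambda).
$$
By the tableau definition, $s_{\lambda/\mu}(x_1,\dots,x_N)$ is the $(\lambda,\mu)$ entry of $U(x_1)\cdots U(x_N)$. Its symmetry says that the $U$'s commute with each other, and hence so do the $D$'s.

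Let $K=\mathbb Q((p^{1/2}))$. The arguments of $U$ and $D$ will lie in $zK$, for an indeterminate $z$. We work in the ring of power series in $z$ whose coefficients are matrices over $K$ with finitely many nonzero entries in each row and column. In this ring $U(x)$ and $D(x)$ are invertible, since they are the identity modulo $z$.

**Lemma.** *Let $U=U(x)$, $D=D(y)$ and $r=xy$. Then*
$$
(1-r)\,DU=UD,\tag{7}
$$
$$
(1-pr)(1-r)\,DEU+(1-r/p)\,UED=(1-r)\,(EUD+UDE).\tag{8}
$$

Relation (7) is classical. So is the bijection we use for it, which is the local or "toggle" rule for RSK (see [H], and [GY] for its use with the vertex). The point is that the same bijection gives (8). Its form (9) below resembles the four-point relation of Borodin and Gorin for the stochastic six-vertex model [BG].

*Proof.* Fix $\lambda,\mu$ with at most $n$ parts. We have
$$
(DU)_{\lambda\mu}=\sum_{\nu\succ\lambda,\mu}y^{|\nu|-|\lambda|}x^{|\nu|-|\mu|},\qquad
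(UD)_{\lambda\mu}=\sum_{\eta\prec\lambda,\mu}x^{|\lambda|-|\eta|}y^{|\mu|-|\eta|}.
$$
Put $\alpha_i=\max(\lambda_i,\mu_i)$, $\beta_i=\min(\lambda_i,\mu_i)$ and $m_i=\beta_i-\alpha_{i+1}+1$. If some $m_i\le0$, both sums are empty and the $(\lambda,\mu)$ entry of every term of (7) and (8) vanishes. Otherwise the partitions in the two sums are exactly
$$
\nu=(\alpha_1+k_0,\ \alpha_2+k_1,\ \dots,\ \alpha_{n+1}+k_n),\qquad
\eta=(\beta_1-k_1,\ \dots,\ \beta_n-k_n),
$$
where $k_0\ge0$, and $0\le k_i<m_i$ for $1\le i\le n$.

Since $|\alpha|+|\beta|=|\lambda|+|\mu|$, the two summands are $c\,r^{k_0+k_1+\dots+k_n}$ and $c\,r^{k_1+\dots+k_n}$, with the same factor $c=x^{|\lambda|-|\beta|}y^{|\mu|-|\beta|}$. Summing over $k_0$ gives (7).

Let $\langle\cdot\rangle$ denote the average over $(k_0,\dots,k_n)$ with weights $r^{k_0+\dots+k_n}$, so that the $k_i$ are independent. Taking out the common factor $(UD)_{\lambda\mu}$ reduces (8) to
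$$
(1-pr)\langle e_\nu\rangle+(1-r/p)\langle e_\eta\rangle=(1-r)(e_\lambda+e_\mu).\tag{9}
$$
By the last expression in (5), $e_\lambda+e_\mu=e_\alpha+e_\beta$. Use that expression with $n+1$ rows for $\nu,\alpha$, and with $n$ rows for $\eta,\beta$. Then (9) holds term by term:
$$
\begin{aligned}
(1-pr)\,p^{-n-1}+(1-r/p)\,p^{-n}&=(1-r)(p^{-n-1}+p^{-n}),\\
(1-pr)\langle p^{\nu_1-1}\rangle&=(1-r)\,p^{\alpha_1-1},\\
(1-pr)\langle p^{\nu_{i+1}-i-1}\rangle+(1-r/p)\langle p^{\eta_i-i}\rangle&=(1-r)(p^{\alpha_{i+1}-i-1}+p^{\beta_i-i})\qquad(1\le i\le n).
\end{aligned}
$$
The first line is immediate. The second says $\langle p^{k_0}\rangle=(1-r)/(1-pr)$. For the third, put $m=m_i$, divide by $p^{\alpha_{i+1}-i-1}$ and multiply by $\sum_{k=0}^{m-1}r^k$. It becomes
$$
(1-pr)\sum_{k=0}^{m-1}r^kp^k+(1-r/p)\sum_{k=0}^{m-1}r^kp^{m-k}=(1-r^m)(1+p^m).
$$
This holds because the left side is $(1-p^mr^m)+(p^m-r^m)$. $\blacksquare$

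When the variables form a geometric progression with ratio $p$, relation (8) telescopes. Put
$$
w_{\lambda/\eta}(t)=t^{|\lambda|-|\eta|}\,s_{\lambda/\eta}(p^{-\rho})^2,
$$
which is zero unless $\eta\subseteq\lambda$.

**Proposition.** *For every partition $\lambda$, in $K[[t]]$,*
$$
\sum_\nu w_{\nu/\lambda}(t)=M(p,t)\sum_\eta w_{\lambda/\eta}(t),\tag{10}
$$
$$
\sum_\nu w_{\nu/\lambda}(t)\,e_\nu=M(p,t)\sum_\eta w_{\lambda/\eta}(t)\,\bigl(2e_\lambda-(1-t)e_\eta\bigr).\tag{11}
$$

*Proof.* Let $x_i=zp^{i-1/2}$ and $t=z^2$. Put $\mathbf U=U(x_1)\cdots U(x_N)$ and $\mathbf D=\mathbf U^{\mathsf T}$. By (7),
$$
\mathbf{DU}=c_N\,\mathbf{UD},\qquad c_N=\prod_{i,j=1}^N(1-tp^{i+j-1})^{-1}.\tag{12}
$$
Multiply (8) by $U^{-1}$ on the left and by $D^{-1}$ on the right. Since $(1-r)U^{-1}D=DU^{-1}$ by (7), we get
$$
(1-pr)\,DU^{-1}EUD^{-1}+(1-r/p)\,E=(1-r)\,(U^{-1}EU+DED^{-1}).\tag{13}
$$
Let $\sigma_i(A)=U(x_i)^{-1}AU(x_i)$ and $\tau_j(A)=D(x_j)AD(x_j)^{-1}$. These conjugations all commute, because the conjugating matrices commute up to scalars. For $i,j\ge0$ define
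$$
W_{i,j}=(1-tp^{i+j})\,\sigma_1\cdots\sigma_i\,\tau_1\cdots\tau_j(E).
$$
Take $(x,y)=(x_i,x_j)$ in (13), so that $r=tp^{i+j-1}$, and apply $\sigma_1\cdots\sigma_{i-1}\tau_1\cdots\tau_{j-1}$. The result is
$$
W_{i,j}+W_{i-1,j-1}=W_{i,j-1}+W_{i-1,j}.
$$
Summing over $1\le i,j\le N$ leaves $W_{N,N}+W_{0,0}=W_{N,0}+W_{0,N}$, that is,
$$
(1-tp^{2N})\,\mathbf D\mathbf U^{-1}E\mathbf U\mathbf D^{-1}+(1-t)E=(1-tp^N)(\mathbf U^{-1}E\mathbf U+\mathbf DE\mathbf D^{-1}).
$$
Multiply by $c_N\mathbf U$ on the left and by $\mathbf D$ on the right, and use (12):
$$
(1-tp^{2N})\,\mathbf DE\mathbf U=c_N\bigl[(1-tp^N)(E\mathbf{UD}+\mathbf{UD}E)-(1-t)\,\mathbf UE\mathbf D\bigr].\tag{14}
$$
Now take the $(\lambda,\lambda)$ entries of (12) and (14), and let $N\to\infty$. Each coefficient of $t$ involves a fixed finite set of partitions and converges $p$-adically. Since $p^N\to0$ and $c_N\to M(p,t)$, the limits are (10) and (11). $\blacksquare$

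## 5. Identities (1) and (4)

Define three elements of $K[[q,t]]$:
$$
Z(t)=\sum_{\lambda,\eta}q^{|\eta|}w_{\lambda/\eta}(t),\qquad
F(t)=\sum_{\lambda,\eta}q^{|\eta|}w_{\lambda/\eta}(t)\,e_\lambda,\qquad
G(t)=\sum_{\lambda,\eta}q^{|\eta|}w_{\lambda/\eta}(t)\,e_\eta.
$$
Replace $\lambda$ by $\lambda'$ in (2) and (4). By (6), the left sides of (1), (2) and (4) are then
$$
M(p)Z(q),\qquad F(0),\qquad M(p)F(q).
$$
Note that $q^{|\lambda|}w_{\lambda/\eta}(t)=q^{|\eta|}w_{\lambda/\eta}(qt)$. Sum (10) over $\lambda$ against $q^{|\lambda|}$ and against $q^{|\lambda|}e_\lambda$, and sum (11) against $q^{|\lambda|}$. This gives
$$
\begin{aligned}
Z(t)&=M(p,t)\,Z(qt),\\
G(t)&=M(p,t)\,F(qt),\\
F(t)&=M(p,t)\,\bigl(2F(qt)-(1-t)G(qt)\bigr).
\end{aligned}\tag{15}
$$

**Proof of (1).** Iterating the first equation gives $Z(q)=Z(0)\prod_{d\ge1}M(p,q^d)$, and $Z(0)=1/(q)_\infty$. This is the usual argument for cylindric partitions; compare [Mac, I.5, Ex. 28] and [Bo]. $\blacksquare$

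**Proof of (4).** The series $Z$ has constant term $1$, so we may write $f(t)=F(t)/Z(t)=\sum_{n\ge0}f_nt^n$ with $f_n\in K[[q]]$. Divide the last two equations of (15) by the first. The second gives $G(t)/Z(t)=f(qt)$, and the third then gives
$$
f(t)=2f(qt)-(1-t)f(q^2t).
$$
Comparing coefficients, $(1-q^n)^2f_n=q^{2n-2}f_{n-1}$ for $n\ge1$. Hence $f_n=f_0\,q^{n^2-n}/(q)_n^2$. By the Durfee square identity,
$$
f(q)=f_0\sum_{n\ge0}\frac{q^{n^2}}{(q)_n^2}=f_0\,Z(0)=F(0).
$$
Therefore $M(p)F(q)=M(p)Z(q)\cdot F(0)$. So the left side of (4) is the product of the left sides of (1) and (2). The same is visibly true of the right sides. $\blacksquare$

This completes the proof of the Theorem.

## Appendix: the formulas (6) from the definition

This is the slicing argument of [ORV]. It uses only (7), whose proof does not depend on (6).

Let $\pi$ have legs $(\lambda,\mu,\nu)$. Record the height of $\pi$ above each point $(i,j)\in\mathbb Z_{\ge0}^2\setminus\nu$. The heights along the diagonal $i-j=n$ form a partition $\pi^n$. This identifies the possible $\pi$ with the sequences of partitions such that

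- $\pi^n=\mu$ for $n\ll0$, and $\pi^n=\lambda'$ for $n\gg0$;
- $\pi^n\prec\pi^{n+1}$ if $n\in S(\nu)$, and $\pi^n\succ\pi^{n+1}$ otherwise.

Put $T_n=U(p^{-n-1/2})$ if $n\in S(\nu)$, and $T_n=D(p^{n+1/2})$ otherwise. In both cases the $(\pi^{n+1},\pi^n)$ entry of $T_n$ is $p^{(n+1/2)(|\pi^n|-|\pi^{n+1}|)}$. Adding a box to $\pi$ multiplies the product of these entries by $p$. Hence $\mathsf V_{\lambda\mu\nu}$ equals
$$
\lim_{N\to\infty}(T_{N-1}\cdots T_{-N})_{\lambda'\mu}
$$
up to a power of $p^{1/2}$ depending only on $\lambda,\mu,\nu$.

Use (7) to move every $U$ to the left of every $D$. (Formally, multiply all arguments by $z$ and set $z=1$ afterwards, which is legitimate because all coefficients are nonnegative.) Each pair $n<m$ with $n\in S(\nu)$ and $m\notin S(\nu)$ contributes a factor $(1-p^{m-n})^{-1}$. So, up to a power of $p^{1/2}$, the vertex $\mathsf V_{\lambda\mu\nu}$ equals
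$$
C_\nu\sum_\eta s_{\lambda'/\eta}(p^{-\nu-\rho})\,s_{\mu/\eta}(p^{-\nu'-\rho}),\qquad C_\nu=\prod_{k\ge1}(1-p^k)^{-b_k(\nu)},
$$
with $b_k$ as in Section 3. Taking $\lambda=\mu=\varnothing$ gives $C_\nu=\mathsf V_{\varnothing\varnothing\nu}$, since both series start with $1$. Also $C_\varnothing=M(p)$, since $b_k(\varnothing)=k$.

This proves each formula in (6) up to a power of $p^{1/2}$, which we fix by comparing lowest terms. The lowest term of a vertex comes from the union of its legs. Its exponent is

- $-\|\lambda'\|^2$ for $\mathsf V_{\lambda'\lambda\varnothing}$;
- $-\lambda_1$ for $\mathsf V_{\square\varnothing\lambda}$;
- $-\lambda_1-\lambda'_1$ for $\mathsf V_{\square\square\lambda}$ if $\lambda\ne\varnothing$, and $-1$ if $\lambda=\varnothing$.

In each case the two sides of (6) have the same lowest exponent, so they are equal. $\blacksquare$
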